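\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{thmmain}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\let\leq\leqslant
\let\geq\geqslant
\let\nleq\nleqslant
\let\setminus\smallsetminus
\newcommand{\down}{\mathord{\downarrow}}
\newcommand{\kk}{\mathbf{k}+\mathbf{k}}
\DeclareMathOperator{\se}{se}
\DeclareMathOperator{\midp}{mid}

\title{Excluded subposets, topological minors, and dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Walczak proved that dimension is bounded for posets that exclude a fixed chain and whose cover graphs exclude a fixed topological minor. He asked which posets can take the place of the chain. We answer this question completely. Apart from the four-element poset $N$, they are the subposets of one explicit family and of its dual. The answer is the same for cover graphs of maximum degree $3$ and for classes with bounded expansion. The proof shows that a poset excluding a member of the family has dimension at most quadratic in the largest dimension of a convex subposet of bounded height, and the exponent $2$ is optimal. We also show that when two long incomparable chains are excluded instead, the largest dimension at height $h$ is $\Theta(\log\log h)$.
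\end{abstract}

\maketitle

\section{Introduction}

All posets in this paper are finite and all subposets are induced. A poset is \emph{$Q$-free} if it has no subposet isomorphic to $Q$. The \emph{dimension} $\dim(P)$ of a poset $P$, introduced by Dushnik and Miller \cite{DM}, is the least number of linear extensions whose intersection is $P$.

A sparse cover graph does not by itself keep the dimension small: Kelly \cite{Kel} found planar posets containing arbitrarily large standard examples. Streib and Trotter \cite{ST} showed that planarity of the cover graph is enough once the height is bounded. Walczak \cite{Wal} extended this to cover graphs excluding any fixed topological minor, and Joret, Micek, and Wiechert \cite{JMW} extended it to classes with bounded expansion. A short proof with better bounds is due to Joret, Micek, Ossona de Mendez, and Wiechert \cite{JMOW}. A recent preprint of Witkowski \cite{Wit} shows that, among classes closed under subgraphs, one cannot go beyond bounded expansion.

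This leaves the other hypothesis, the bound on the height, which says that a chain is excluded. Walczak \cite{Wal} asked which posets can be excluded in its place. He proposed the standard examples and, following Gutowski and Krawczyk, the poset $\kk$ made of two incomparable $k$-element chains. For planar cover graphs both proposals work, by results of Blake, Hodor, Micek, Seweryn, and Trotter \cite{BHMST} and of Howard, Streib, Trotter, Walczak, and Wang \cite{HSTWW}, respectively. For excluded topological minors, Micek and Wiechert \cite{MW} showed that $(\kk)$-free posets contain no large standard examples. Nevertheless both proposals fail there, because interval orders with cover graphs of maximum degree $3$ have unbounded dimension \cite{HSTWW}.

We determine all posets that can replace the chain. Let $\Lambda_k$ consist of a $k$-element chain, one element incomparable to that chain, and one element above all of these. Let $\Lambda_{k,m}$ be $\Lambda_k$ together with $m$ isolated elements. Let $N$ be the poset on $a,b,c,d$ whose only strict comparabilities are $a<c$, $b<c$, and $b<d$. A subposet is \emph{convex} if it contains every element lying between two of its elements. We write $\dim_h(P)$ for the largest dimension of a convex subposet of $P$ of height at most $h$.

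\begin{thmmain}\label{thm:main}
The following are equivalent for every poset $Q$.
\begin{enumerate}[label=\upshape(\arabic*)]
\item $Q$ is $N$, or $Q$ is a subposet of $\Lambda_{k,m}$ or of its dual for some $k$ and $m$.
\item There are $h$ and $c$ such that $\dim(P)\leq c\cdot\dim_h(P)^2$ for every $Q$-free poset $P$.
\item For every class of graphs with bounded expansion, $Q$-free posets with cover graphs in the class have bounded dimension.
\item For every graph $H$, $Q$-free posets whose cover graphs exclude $H$ as a topological minor have bounded dimension.
\item $Q$-free posets with cover graphs of maximum degree at most $3$ have bounded dimension.
\end{enumerate}
\end{thmmain}

When $Q$ is a chain, (4) and (3) are the theorems of \cite{Wal} and \cite{JMW}. Excluding $\Lambda_{k,m}$ is a much weaker assumption. For suitable $k$ and $m$ it covers posets of bounded height, posets of bounded width, semiorders, rooted trees, and all linear sums of these.

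Condition (2) does not mention cover graphs. Thus every bound known for bounded height, in a class of cover graphs closed under induced subgraphs, carries over at the cost of squaring. That cost is necessary in general.

\begin{thmmain}\label{thm:quadratic}
For every $m$ there is $c_m$ such that, for every $k\geq1$, every $\Lambda_{k,m}$-free poset $P$ satisfies
\[
\dim(P)\leq c_m\,k\cdot\dim_{2k}(P)^2 .
\]
On the other hand, for all $h,s\geq2$ there is a $\Lambda_{2,2}$-free poset $P$ with $\dim_h(P)\leq3s$ and $\dim(P)\geq s^2$.
\end{thmmain}

The proof of Theorem \ref{thm:main} also gives a gap. If $Q$ does not satisfy (1), then there are $Q$-free posets of height at most $h$, with cover graphs of maximum degree $3$, that have dimension $\Omega(\log\log h)$. Our last result is that $\kk$ attains this slowest possible growth. For comparison, the bound of \cite{JMOW} for an excluded topological minor is doubly exponential in $h$.

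\begin{thmmain}\label{thm:kk}
Fix $k\geq2$ and $n\geq5$. The largest dimension of a $(\kk)$-free poset of height at most $h$ whose cover graph excludes $K_n$ as a topological minor is $\Theta(\log\log h)$.
\end{thmmain}

The three obstructions used for Theorem \ref{thm:main} are bounded-degree versions of classical examples: Kelly's posets, interval orders, and incidence posets of complete graphs. The lower bound in Theorem \ref{thm:kk} combines the observation from \cite{HSTWW} with the bound of Füredi, Hajnal, Rödl, and Trotter \cite{FHRT}. Our upper bound follows \cite{HSTWW} in locating elements along a longest chain, and it uses the weakly reachable up-sets and down-sets of \cite{JMOW}. Separating small sets by logarithmically many random choices is a classical device; see \cite{Spe,FK}.

Theorem \ref{thm:main} concerns one excluded poset. We do not know the corresponding classification when several posets are excluded at once.

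\section{Preliminaries}

\subsection{Poset terminology and notation}

We write $[n]=\{1,\ldots,n\}$ and $\down y=\{x\colon x\leq y\}$. The words \emph{above} and \emph{below} allow equality. The \emph{level} $\lambda(x)$ is the largest size of a chain with top element $x$. Such a chain has one element on each of the levels $1,\ldots,\lambda(x)$.

We say that $y$ \emph{misses} $x$ if $x\nleq y$, and we then call $(x,y)$ a \emph{pair}. An \emph{alternating cycle} is a cyclic sequence of pairs $(x_i,y_i)$ with $x_i\leq y_{i+1}$ for all $i$. A coloring of a set $I$ of pairs is \emph{valid} if no alternating cycle is monochromatic, and $\chi(I)$ is the least number of colors in a valid coloring.

By a lemma of Trotter and Moore \cite{TM}, a valid coloring of the incomparable pairs with $d\geq1$ colors gives $\dim(P)\leq d$. Conversely, a realizer gives a valid coloring of all pairs: color $(x,y)$ by a linear extension in which $y<x$.

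If $x_i\leq x_j$ for some $i\neq j$ in an alternating cycle, then $x_i\leq y_{j+1}$ and the cycle can be shortened. To check validity it therefore suffices to consider \emph{reduced} cycles, in which the $x_i$ are distinct and pairwise incomparable. We use the following facts freely.
\begin{itemize}
\item $\chi(I\cup I')\leq\chi(I)+\chi(I')$.
\item If $I$ is partitioned so that every reduced cycle lies in one part, then $\chi(I)$ is the maximum of $\chi$ over the parts.
\item If the first members of the pairs in $I$ form a set of width $w$, then $\chi(I)\leq w$, by Dilworth's theorem. The same holds for second members, by duality.
\item If for every $(x,y)\in I$ there is $(x',y)\in I'$ with $x'\leq x$, then $\chi(I)\leq\chi(I')$.
\end{itemize}

Pairs $(x_i,y_i)$ form a \emph{standard family} if $x_i\leq y_j$ whenever $i\neq j$. Let $\se(P)$ be the largest size of a standard family in $P$. Clearly $\se(P)\leq\dim(P)$.

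\begin{lemma}\label{lem:turan}
Let $(x_i,y_i)$, $i\in[n]$, be pairs. Suppose that for each $i$ at most $q$ indices $j$ satisfy $x_j\nleq y_i$, or that for each $i$ at most $q$ indices $j$ satisfy $x_i\nleq y_j$. Then at least $n/(2q)$ of the pairs form a standard family.
\end{lemma}

\begin{proof}
Join distinct $i$ and $j$ when $x_i\nleq y_j$ or $x_j\nleq y_i$. This graph has average degree at most $2q-2$, so it has an independent set of size at least $n/(2q-1)$.
\end{proof}

\subsection{Sparse graphs}

A class of graphs has \emph{bounded expansion} if, for every $r$, there is a bound on the average degree of the graphs that appear as subgraphs of its members after each edge is subdivided at most $r$ times. Excluding a fixed topological minor implies bounded expansion \cite{NO}. We need two known results.

\begin{theorem}[Walczak \cite{Wal}; Joret, Micek, Wiechert \cite{JMW}]\label{thm:height}
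Posets of bounded height with cover graphs in a fixed class with bounded expansion have bounded dimension.
\end{theorem}

\begin{theorem}[Kierstead, Yang \cite{KY}; Zhu \cite{Zhu}]\label{thm:wcol}
For all $n$ and $\rho$ there is $w$ such that every graph excluding $K_n$ as a topological minor has a vertex ordering with the following property. For every vertex $x$, at most $w$ vertices $u$ are joined to $x$ by a path that has at most $\rho$ vertices and on which $u$ is the earliest vertex.
\end{theorem}

The cover graph of a convex subposet of $P$ is an induced subgraph of the cover graph of $P$. Hence Theorem \ref{thm:height} bounds $\dim_h(P)$ for each fixed $h$, whatever the height of $P$.

\section{Proof of Theorem \ref{thm:quadratic}}

\subsection{Overview}

We may assume $m\geq2$. Until subsection \ref{sub:lower}, $P$ is a $\Lambda_{k,m}$-free poset, and
\[
d=\dim_{2k}(P),\qquad s=\max\{1,\se(P)\},\qquad b=d+2ms .
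\]
Passing to an up-set of $P$ increases none of these numbers.

We first prove $s=O_m(d^2)$. The rest of the argument bounds $\dim(P)$ linearly in $b$. We color the pairs whose first members lie on a single level, and then the pairs whose first members have $\Lambda_k$-free down-sets. The second step is the core of the proof. Finally, we peel $P$ into layers to which that step applies.

The excluded poset enters through two observations.

\begin{lemma}\label{lem:thin}
Let $C$ be a $k$-element chain, let $a$ be incomparable to all of $C$, and let $C\cup\{a\}\subseteq\down y$. The elements that are missed by $y$ and are above no element of $C\cup\{a\}$ form a set of width less than $m$.
\end{lemma}

\begin{proof}
They are incomparable to all elements of $C\cup\{a,y\}$, which is a copy of $\Lambda_k$.
\end{proof}

\begin{lemma}\label{lem:regular}
Let $u,v\leq z$ and $\lambda(v)\geq\lambda(u)+k$. If $\{e\leq z\colon\lambda(e)\geq\lambda(u)\}$ is $\Lambda_k$-free, then $u<v$.
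\end{lemma}

\begin{proof}
There is a $k$-element chain with top $v$ all of whose levels exceed $\lambda(u)$. If $u\nleq v$, then this chain, $u$, and $z$ form a copy of $\Lambda_k$.
\end{proof}

\subsection{Standard families}

\begin{lemma}\label{lem:se}
We have $\se(P)=O_m(d^2)$.
\end{lemma}

\begin{proof}
Let $(x_i,y_i)$, $i\in[n]$, be a standard family with $n\geq2$, and let $A=\{x_1,\ldots,x_n\}$. Replace $P$ by the up-set generated by $A$, so that $A$ is the first level. Call an element \emph{small} if it misses at least $m$ elements of $A$, and \emph{large} otherwise. By Lemma \ref{lem:thin}, $\down u$ is $\Lambda_k$-free for every small $u$.

Each $y_i$ is large. Let $z_i\leq y_i$ be a minimal large element. By Lemma \ref{lem:turan}, there is $J\subseteq[n]$ with $|J|\geq n/(2m)$ such that the pairs $(x_j,z_j)$, $j\in J$, form a standard family. These $z_j$ are distinct and form an antichain, and all elements strictly below them are small. It suffices to bound $|J|$.

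The \emph{trace} of $u$ is $A\cap\down u$. By Lemma \ref{lem:regular}, comparable small elements of levels greater than $k$ have the same trace. Call $u$ \emph{high} if it is small and $\lambda(u)\geq2k$. For high $u$, fix a $k$-element chain $C^u$ with top $u$ and with all levels greater than $k$. Its elements have the same trace as $u$, and they are incomparable to all high elements with other traces.

Let $\mathcal S$ be the set of traces of high elements. For $S\in\mathcal S$, choose a high element $f_S$ with trace $S$ that is maximal among the small elements. Choose also $g_S\leq f_S$ of level $k+1$; it has trace $S$. The elements $f_S$ form an antichain. Say that $j\in J$ \emph{enters} $S$ if $z_j$ is above a high element with trace $S$. In that case $x_j\notin S$. We will use the following fact.
\begin{itemize}
\item[$(*)$] If $J'\subseteq J$ and no $j\in J'$ enters a trace containing some $x_i$ with $i\in J'$, then $|J'|\leq d$.
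\end{itemize}
Indeed, suppose $|J'|\geq2$ and consider all $u$ with $x_i\leq u\leq z_j$ for some $i,j\in J'$. They form a convex subposet containing a standard family of size $|J'|$. It has no high element, so its height is at most $2k$.

We count the indices in $J$ by the number of traces they enter. By $(*)$, at most $d$ of them enter none.

\emph{Indices entering exactly one trace.} By $(*)$, each trace accounts for at most $d$ such indices. Suppose $j$ enters only $S$, through a high element $u\leq z_j$. Since $z_j$ is large and $u$ is small, there is $a_S\in A\setminus S$ below $z_j$. Apply Lemma \ref{lem:thin} to $C^u$, $a_S$, $z_j$. It shows that fewer than $m$ traces $S'\in\mathcal S\setminus\{S\}$ avoid $a_S$, since $z_j$ misses all the corresponding $f_{S'}$. Hence at most $m$ of the elements $g_{S'}$ miss $a_S$. The pairs $(a_S,g_S)$ lie in the convex subposet formed by the first $k+1$ levels. By Lemma \ref{lem:turan}, at most $2md$ traces $S$ occur in this way. So there are at most $2md^2$ indices of this kind.

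\emph{Indices entering at least two traces.} Let $J_2$ be the set of these indices, and assume it is non-empty. Let $j\in J_2$, and let $u,u'\leq z_j$ be high elements with different traces. Lemma \ref{lem:thin} applied to $C^u$, $u'$, $z_j$ shows that $z_j$ misses at most $m+1$ of the elements $f_S$.

Put $\mathcal S_j=\{S\in\mathcal S\colon x_j\in S\}$ and $\mathcal U=\bigcup_{j\in J_2}\mathcal S_j$. Each $S\in\mathcal U$ gives a pair $(f_S,z_j)$ with $j\in J_2$. The maximal small elements together with the $z_j$ form a convex subposet of height at most $2$, because no element lies strictly between two of them. Lemma \ref{lem:turan} thus gives $|\mathcal U|\leq(2m+2)d$.

Fix $j_0\in J_2$, and let $\mathcal N=\{S\in\mathcal S\colon f_S\nleq z_{j_0}\}$, so that $|\mathcal N|\leq m+1$. Let $S,S'\in\mathcal U\setminus\mathcal N$ be distinct. If $S,S'\in\mathcal S_j$, then $z_j$ is above no element of $C^{f_S}\cup\{f_{S'}\}$. In particular $j\neq j_0$, so $z_{j_0}$ misses $z_j$. By Lemma \ref{lem:thin}, there are fewer than $m$ such $j$. Hence at most $m|\mathcal U|^2$ indices $j\in J_2$ have $|\mathcal S_j\setminus\mathcal N|\geq2$.

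For the remaining indices there are at most $2^{m+1}(|\mathcal U|+1)$ possible sets $\mathcal S_j$. Since $j$ enters no member of $\mathcal S_j$, each possibility is shared by at most $d$ indices, by $(*)$. Altogether $|J|=O_m(d^2)$.
\end{proof}

\subsection{One level}

\begin{lemma}\label{lem:level}
For each $\ell$, the pairs $(x,y)$ with $\lambda(x)=\ell$ have a valid coloring with $b$ colors.
\end{lemma}

\begin{proof}
First take the pairs in which $y$ misses fewer than $m$ elements of level $\ell$. By Lemma \ref{lem:turan}, they have at most $2ms$ distinct first members, so $2ms$ colors suffice.

Now let $y$ miss at least $m$ elements of level $\ell$. If $\lambda(y)<\ell$, then the pair lies in no alternating cycle of the pairs under consideration. So assume $\lambda(y)\geq\ell$. By Lemma \ref{lem:thin}, the set $\{e\leq y\colon\lambda(e)\geq\ell\}$ is $\Lambda_k$-free. Choose $y'\leq y$ of level $\min\{\lambda(y),\ell+k\}$. By Lemma \ref{lem:regular}, $y$ and $y'$ are above the same elements of level $\ell$. The levels $\ell,\ldots,\ell+k$ form a convex subposet of height at most $2k$. Give $(x,y)$ the color of $(x,y')$ in a valid $d$-coloring of the pairs of that subposet.
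\end{proof}

\subsection{The lowest layer}

Let $F$ be the down-set of all $z\in P$ such that $\down z$ is $\Lambda_k$-free. Put
\[
B=2kb\bigl(4(m+1)(m+2)+5\bigr).
\]

\begin{lemma}\label{lem:layer}
The pairs $(x,y)$ with $x\in F$ and $y\in P$ have a valid coloring with $B$ colors.
\end{lemma}

\begin{proof}
We may lower $x$ until all elements strictly below $x$ are below $y$. The pairs with $\lambda(x)\leq2k$ take at most $2kb$ colors by Lemma \ref{lem:level}. Split the others by the residue of $\lambda(x)$ modulo $2k$. Fix a residue, and let $X$ consist of the elements of $F$ whose levels exceed $2k$ and have this residue. Let $I$ be the set of pairs $(x,y)$ with $x\in X$ and $\down x\setminus\{x\}\subseteq\down y$. We show that
\begin{equation}\label{eq:goal}
\chi(I)\leq4b+4(m+1)(m+2)b .
\end{equation}

\emph{Step 1: a tree structure on $X$.}
For $x,x'\in X$, write $x\sqsubseteq x'$ if $\lambda(x)\leq\lambda(x')$ and the sets $\down x$ and $\down x'$ agree on all levels up to $\lambda(x)-2k$. This is a quasi-order. Call $x$ and $x'$ \emph{related} if $x\sqsubseteq x'$ or $x'\sqsubseteq x$. Any two $\sqsubseteq$-predecessors of an element are related. So the equivalence classes of $\sqsubseteq$, which we call \emph{clusters}, form a rooted forest. We make it a tree by adding an artificial root. Each cluster lies on one level, and levels increase away from the root.

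For $x\in X$, fix a chain $C_x$ below $x$ with one element on each of the levels $\lambda(x)-k,\ldots,\lambda(x)-1$. Call $a\in X$ \emph{foreign} to $x$ if $a\nleq x$ and $x\not\sqsubseteq a$. The following hold for elements $a,x,x'$ of $X$.
\begin{enumerate}[label=(F\arabic*)]
\item If $x'$ is above an element of $C_x$, then $x\sqsubseteq x'$. In particular, unrelated elements are incomparable and foreign to each other.
\item If $\lambda(a)<\lambda(x)$ and $x\sqsubseteq x'$, then $a\leq x$ if and only if $a\leq x'$.
\item If $a$ is foreign to $x$ and $C_x\cup\{a\}\subseteq\down y$, then the set $\{e\in X\colon e\nleq y,\ x\not\sqsubseteq e,\ a\nleq e\}$ has width less than $m$.
\end{enumerate}
For (F1), let $c$ be the bottom of $C_x$, so that $c\leq x'$. The congruence of levels gives $\lambda(x')\geq\lambda(x)$. As $x,x'\in F$, Lemma \ref{lem:regular} shows that both $\down x$ and $\down x'$ agree with $\down c$ on the levels up to $\lambda(c)-k=\lambda(x)-2k$. Statement (F2) holds because $\lambda(a)\leq\lambda(x)-2k$. For (F3), note that $a$ is incomparable to all of $C_x$ by (F1), and apply Lemma \ref{lem:thin} and (F1).

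\emph{Step 2: two easy kinds of pairs.}
Call $y$ \emph{narrow} if $X\setminus\down y$ has width less than $3m$. By Lemma \ref{lem:turan}, the first members of the pairs in $I$ with narrow $y$ form a set of width at most $6ms$. These pairs therefore take at most $3b$ colors. The other pairs have the following property.
\begin{enumerate}[label=(F\arabic*),start=4]
\item If $(x,y)\in I$ and $y$ is not narrow, then there are no $x',x''\in X\cap\down y$ such that $x,x',x''$ are pairwise unrelated.
\end{enumerate}
Otherwise, apply (F3) to $(x,x')$, $(x,x'')$, and $(x',x'')$. Every $e\in X$ has at most one of $x,x',x''$ as a $\sqsubseteq$-predecessor. By (F1), the three resulting sets cover $X\setminus\down y$, so $y$ is narrow.

Let $Y\subseteq X$, and let $(x,y)$ be a pair with $x\in Y$. A \emph{$Y$-witness} for it is an element $a\in Y$ with $\lambda(a)<\lambda(x)$, $a\leq y$, and $a\nleq x$. Such an $a$ is foreign to $x$.
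\begin{enumerate}[label=(F\arabic*),start=5]
\item The pairs with $x\in Y$ that have no $Y$-witness take at most $b$ colors.
\end{enumerate}
Indeed, in a reduced cycle of such pairs we have $x_i\leq y_{i+1}$ and $x_i\nleq x_{i+1}$, so $\lambda(x_i)\geq\lambda(x_{i+1})$ for all $i$. Hence all $x_i$ lie on one level, and Lemma \ref{lem:level} applies.

With $4b$ colors spent, it remains to color the set $I'$ of pairs $(x,y)\in I$ that have an $X$-witness and in which $y$ is not narrow.

\emph{Step 3: reduction to a path of clusters.}
A \emph{fork} is a node of the tree with at least two children. Let $\beta(x)$ be the number of forks that are proper ancestors of the cluster of $x$. We claim that $\beta(x)\leq m+1$ whenever $(x,y)\in I'$.

Let $\mu_1,\ldots,\mu_\beta$ be these forks, listed from the root. Choose $e_i$ in a child of $\mu_i$ that is off the path to $x$. Then $x,e_1,\ldots,e_\beta$ are pairwise unrelated. By (F4), at most one $e_i$ is below $y$.

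Let $a$ be an $X$-witness, and suppose $a\leq e_i$ and $a\leq e_j$ with $i<j$. By (F1), the cluster of $a$ is $\mu_i$ or an ancestor of $\mu_i$. Any $u\in\mu_j$ then satisfies $\lambda(a)<\lambda(u)$, $u\sqsubseteq e_j$, and $u\sqsubseteq x$. Two uses of (F2) give $a\leq x$, a contradiction. So $a$ is below at most one $e_i$. At least $\beta-2$ of the $e_i$ thus form an antichain in the set of (F3), which proves the claim.

Fix $\beta\in\{0,\ldots,m+1\}$. On $\{x\in X\colon\beta(x)=\beta\}$, being related is an equivalence relation, because a cluster with two unrelated descendants is separated from them by a fork, or is itself one. Call its classes \emph{segments}.

Suppose there are at least $m+2$ segments. Let $(x,y)\in I'$ with $\beta(x)=\beta$, and suppose $y$ is above an element $a$ of a segment not containing $x$. Choose one element from each of $m$ further segments. By (F4), $y$ misses all of them, and this contradicts (F3). Hence every alternating cycle of such pairs has all its first members in one segment.

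Thus either there are at most $m+1$ segments, or all segments can share their colors. To prove \eqref{eq:goal}, it suffices to use $4b$ colors on the pairs whose first members lie in one segment $Y$.

\emph{Step 4: one segment.}
All elements of $Y$ are related. By (F2), an element of $Y$ is therefore below all elements of $Y$ on higher levels, or below none of them. In the second case we call it \emph{pendant}.

The pairs with no $Y$-witness take $b$ colors by (F5). For the other pairs, let $t(y)$ be the largest level of an element of $Y\cap\down y$. The pairs with $\lambda(x)\geq t(y)$ take another $b$ colors. Indeed, along an alternating cycle of such pairs we have $\lambda(x_i)\leq t(y_{i+1})\leq\lambda(x_{i+1})$, so Lemma \ref{lem:level} applies.

Every remaining pair has a $Y$-witness $a$ with $\lambda(a)<\lambda(x)<t(y)$. Choose $v\in Y\cap\down y$ of level $t(y)$, and put
\[
E(y)=\{e\in Y\colon\lambda(e)<t(y),\ e\nleq y\}.
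\]
The element $a$ is pendant because it is not below $x$. The elements of $E(y)$ are pendant because they are not below $v$. So $E(y)$ is an antichain, $a$ is below none of its elements, and $a$ is foreign to $v$. Applying (F3) to $v$, $a$, $y$ gives $|E(y)|<m$.

For each first member $x$ of a remaining pair, choose a remaining pair $(x,y_x)$ with $t(y_x)$ largest, and let $J_x=[\lambda(x),t(y_x)]$. Given $\ell$, consider all $x$ with $\lambda(x)\leq\ell<t(y_x)$. Each of the corresponding $y_x$ misses fewer than $m$ of them, so by Lemma \ref{lem:turan} there are at most $2ms$ of them. Using this for $\ell$ and $\ell-1$, we see that each integer $\ell$ lies in at most $4ms\leq2b$ intervals $J_x$.

Color the first members with $2b$ colors so that equal colors have disjoint intervals, and give each pair the color of its first member. In a monochromatic reduced cycle, the inequality $\lambda(x_i)\leq t(y_{i+1})$ would put $J_{x_i}$ to the left of $J_{x_{i+1}}$ for every $i$, which is impossible. So $4b$ colors suffice for the segment.
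\end{proof}

\subsection{All layers}

Set $P_1=P$. Let the \emph{layer} $F_i$ consist of all $z\in P_i$ such that $P_i\cap\down z$ is $\Lambda_k$-free, and let $P_{i+1}=P_i\setminus F_i$. Each $P_i$ is an up-set of $P$, and its minimal elements lie in $F_i$. Consider a pair $(x,y)$ with $x\in F_i$ and $y\in F_j$.

The pairs with $j<i$ form no alternating cycle, since the layer of the first member would increase strictly along it. Split the pairs with $0\leq j-i\leq3$ by the residue of $i$ modulo $4$. Within one residue class, $i$ cannot decrease along an alternating cycle, so it is constant. By Lemma \ref{lem:layer} applied to the posets $P_i$, these pairs take at most $4B$ colors in total.

Let $W$ be the set of first members of the pairs with $j\geq i+4$. We bound its width. If $y\in P_{t+2}$, then $P_{t+1}\cap\down y$ contains $\Lambda_k$. Hence, by Lemma \ref{lem:thin},
\begin{equation}\label{eq:far}
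(F_1\cup\cdots\cup F_t)\setminus\down y\quad\text{has width less than $m$ for every $y\in P_{t+2}$.}
\end{equation}
Fix $t$. Let $A$ consist of $m$ minimal elements of $P_{t+2}$, or of all of them if there are fewer. Every $y\in P_{t+4}$ is above some element of $A$. This is clear if $A$ contains all the minimal elements, and otherwise it follows from \eqref{eq:far} with $t+2$ in place of $t$. Therefore each element of $W\cap F_t$ is missed by an element of $A$. By \eqref{eq:far}, the set $W\cap F_t$ has width at most $m(m-1)$.

Now take an antichain in $W$, and let $F_t$ be the last layer it meets. By \eqref{eq:far}, fewer than $m$ of its elements lie outside $F_{t-1}\cup F_t$. So $W$ has width at most $2m^2$, and
\[
\dim(P)\leq4B+2m^2+1=O\bigl(km^2(d+ms)\bigr).
\]
Together with Lemma \ref{lem:se}, this proves the upper bound in Theorem \ref{thm:quadratic}.

\subsection{Optimality of the exponent}\label{sub:lower}

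Take elements $x_{g,i}$ and $z_{g,i}$ for $g,i\in[s]$, and chains $M_1,\ldots,M_s$ of size $h$. Add exactly the following comparabilities:
\[
x_{g,i}<M_g,\qquad M_g<z_{g',j}\ \text{ for }g\neq g',\qquad x_{g,i}<z_{g',j}\ \text{ for }(g,i)\neq(g',j).
\]
The pairs $(x_{g,i},z_{g,i})$ form a standard family, so the dimension is at least $s^2$.

Consider a copy of $\Lambda_2$, with chain $c<c'$ and element $a$ incomparable to it. Then $c'\in M_{g'}$ for some $g'$. The element $a$ is some $x_{g'',j}$ or lies in $M_{g''}$, where $g''\neq g'$. So the top of the copy is some $z_{g,i}$. Every $z$-element is above $c'$ or above $a$. Hence all elements incomparable to the copy lie in the chain $\{x_{g,i}\}\cup M_g$, and the poset is $\Lambda_{2,2}$-free.

A convex subposet of height at most $h$ cannot contain both $x_{g,i}$ and $z_{g',j}$ with $g\neq g'$. After the chains $M_g$ are removed from it, what remains is an antichain or a subposet of a standard example of dimension $s$. The pairs meeting the removed chains take at most $2s$ colors. Thus $\dim_h(P)\leq3s$, and Theorem \ref{thm:quadratic} is proved.

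\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Sufficiency}

The $N$-free posets are the series-parallel posets, which have dimension at most $2$ \cite{VTL}. This fact, Theorem \ref{thm:quadratic}, and duality give (1)$\Rightarrow$(2). Theorem \ref{thm:height} gives (2)$\Rightarrow$(3). We have (3)$\Rightarrow$(4) because excluding a topological minor implies bounded expansion, and (4)$\Rightarrow$(5) by taking $H=K_5$. It remains to prove (5)$\Rightarrow$(1).

\subsection{Obstructions}\label{sub:obstructions}

We describe three families of posets, indexed by $n$. Each has cover graphs of maximum degree at most $3$, height $O(n^2)$, and dimension $\Omega(\log\log n)$.

\emph{Interval orders} (cf.\ \cite{HSTWW}). The interval order of all intervals with endpoints in $[n]$ has dimension $\Omega(\log\log n)$ \cite{FHRT}. Represent it by closed intervals whose endpoints are distinct multiples of $4$ in a range of length $O(n^2)$. Add a one-point interval at every odd integer of a slightly larger range. In the cover graph, an old interval $[l,r]$ is adjacent only to the points $l-1$ and $r+1$. A point is adjacent to at most two other points and at most one old interval. Every subposet of this poset satisfies the following.
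\begin{enumerate}[label=(O\arabic*)]
\item There is no copy of $\mathbf2+\mathbf2$.
\end{enumerate}

\emph{Incidence posets.} Take mutually incomparable chains $c_{i,1}<\cdots<c_{i,n}$ for $i\in[n]$. For all $i<j$, add a maximal element $e_{ij}$ covering $c_{i,j}$ and $c_{j,i}$. The elements $c_{i,1}$ and $e_{ij}$ form the incidence poset of $K_n$, which has dimension $\Omega(\log\log n)$ \cite{Spe}.

If two incomparable elements have a common upper bound, then they lie in two different chains $i$ and $j$. That bound is $e_{ij}$, and they have no common lower bound. Moreover, no three-element antichain has an upper bound. So a poset that embeds both in a member of this family and in the dual of a member satisfies the following.
\begin{enumerate}[label=(O\arabic*),start=2]
\item At most one element is comparable to both of two incomparable elements.
\item No element is comparable to all elements of a three-element antichain.
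\end{enumerate}

\emph{Kelly posets} (cf.\ \cite{Kel}). Take elements $a_i,b_i$ for $i\in[n]$, and $c_t,d_t$ for $t\in\{i+\frac13,i+\frac23\colon i\in[n-1]\}$. The comparabilities are $a_i<b_j$ for $i\neq j$, together with
\[
\begin{array}{lll}
a_i<c_t\ \text{ for }i<t,\quad&c_t<c_{t'}\ \text{ for }t<t',\quad&c_t<b_j\ \text{ for }t<j,\\
a_i<d_t\ \text{ for }i>t,&d_t<d_{t'}\ \text{ for }t>t',&d_t<b_j\ \text{ for }t>j.
\end{array}
\]
The dimension is at least $n$. Reversing the indices exchanges the $c$'s with the $d$'s, and the poset is self-dual. We claim that it satisfies the following.
\begin{enumerate}[label=(O\arabic*),start=4]
\item No element is incomparable to all elements of a copy of $N$.
\item There are no $u<v<w$, $p<w$, and $q>u$ with $p,v,q$ pairwise incomparable.
\end{enumerate}
The elements incomparable to $c_t$ form two sets
\[
L=\{a_i\colon i>t\}\cup\{d_{t'}\colon t'>t\},\qquad U=\{b_j\colon j<t\}\cup\{d_{t'}\colon t'\leq t\},
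\]
and all of $L$ is below all of $U$. Principal up-sets within $L$ are chains, and so are principal down-sets within $U$. Since $N$ is not a linear sum, $L\cup U$ is $N$-free. The elements incomparable to $a_i$ are $b_i$ and a set below $b_i$ within which principal up-sets are chains. They too form an $N$-free poset. By symmetry, (O4) follows.

For (O5), we may assume $v=c_t$. Then $p$ is either some $a_i$ or some $d_{t'}$. In the latter case $w=b_j$ with $t<j<t'$. Either way $p\in L$. Dually $q\in U$, so $p<q$, a contradiction.

\subsection{Necessity}

Suppose $Q$ embeds in some member of each of the three families and in the dual of some member of the second. Then $Q$ satisfies (O1)--(O5). We deduce (1). This proves (5)$\Rightarrow$(1), as well as the gap stated in the introduction.

The comparability graph of $Q$ has no induced $2K_2$ by (O1) and no induced $C_4$ by (O2). It has no induced $C_5$, since $C_5$ is not a comparability graph. By the theorem of Földes and Hammer \cite{FH}, it is a split graph. So $Q$ can be partitioned into a maximal chain $C$ and an antichain $A$. If $|C|\leq1$, then $Q$ is an antichain and (1) holds. Assume $|C|\geq2$.

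Each $a\in A$ is incomparable to some element of $C$. By (O2), it is therefore comparable to at most one element of $C$. So $a$ is isolated, or it is below only the top of $C$, or it is above only the bottom of $C$. By (O3), there is at most one element of each of the last two kinds. If one of these kinds is absent, then $Q$ embeds in some $\Lambda_{k,m}$ or in its dual. If both are present, then (O5) gives $|C|=2$, and these four elements form $N$. By (O4), there is no isolated element, so $Q=N$. This completes the proof of Theorem \ref{thm:main}.

\section{Proof of Theorem \ref{thm:kk}}

\subsection{Overview}

The interval orders of subsection \ref{sub:obstructions} give the lower bound. For the upper bound, let $P$ be a $(\kk)$-free poset of height $h$ whose cover graph $G$ excludes $K_n$ as a topological minor. All constants in this section depend only on $k$ and $n$.

We assign to every pair a position along a longest chain. We then color the pairs with $O(\log\log h)$ colors so that the position cannot decrease along a monochromatic alternating cycle. This confines such a cycle to a convex subposet of bounded height, where Theorem \ref{thm:height} applies.

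\subsection{A longest chain}

Fix a chain $C=\{c_1<\cdots<c_h\}$, which is a path in $G$. Let $l(x)$ be the largest $i$ with $c_i\leq x$, or $0$ if there is none. Let $r(x)$ be the least $i$ with $x\leq c_i$, or $h+1$ if there is none. Both functions are order-preserving, and every pair $(x,y)$ satisfies $l(y)<r(x)$. Call a comparability $x\leq y$ \emph{free} if $l(y)<r(x)$. This means that no element of $C$ lies between $x$ and $y$. Put $\rho=4k$.

\begin{lemma}\label{lem:free}
If $x\leq y$ is free, then every chain between $x$ and $y$ has fewer than $\rho$ elements.
\end{lemma}

\begin{proof}
Let $x\leq z_1<\cdots<z_q\leq y$ with $q\geq2k$. Put $\alpha=l(z_k)$ and $\gamma=r(z_{q-k+1})$. The elements $c_j$ with $\alpha<j<r(z_1)$ are incomparable to $z_1,\ldots,z_k$, so there are fewer than $k$ of them. Hence $\alpha\geq r(x)-k$. Dually $\gamma\leq l(y)+k$, and so $\gamma-\alpha\leq2k-1$. The chain
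\[
c_1,\ldots,c_\alpha,\ z_k,\ldots,z_{q-k+1},\ c_\gamma,\ldots,c_h
\]
has at most $h$ elements. Therefore $q\leq\gamma-\alpha+2k-3\leq4k-4$.
\end{proof}

Order the vertices of $G$ as in Theorem \ref{thm:wcol}. A path in $G$ is \emph{rising} if each of its vertices is covered by the next one. Let $U(x)$ be the set of all $u$ for which there is a rising path from $x$ to $u$ that avoids $C$, has at most $\rho$ vertices, and has $u$ as its earliest vertex in the ordering. Define $D(y)$ in the same way, using rising paths from $u$ to $y$. These sets have size at most $w$.

If $(x,y)$ is a pair, then $U(x)\cap D(y)=\emptyset$. If $x\leq y$ is free, then $U(x)\cap D(y)\neq\emptyset$: by Lemma \ref{lem:free}, it contains the earliest vertex of any rising path from $x$ to $y$. Define
\[
T(u)=\{r(x)\colon u\in U(x)\}\cup\{l(y)\colon u\in D(y)\}\subseteq\{0,\ldots,h+1\}.
\]

\subsection{Finding a subdivision}

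\begin{lemma}\label{lem:subdivision}
There are constants $M$ and $\kappa$ such that, for any $M$ pairwise disjoint intervals of integers, at most $\kappa$ vertices $u$ have $T(u)$ meeting all of them.
\end{lemma}

\begin{proof}
Let $R=n^{4\rho}$ and $M=2R+2$. Discard the at most two intervals containing $0$ or $h+1$. For each vertex $u$ in question, $R$ of the remaining intervals are met by values $r(x)$ with $u\in U(x)$, or $R$ of them are met by values $l(y)$ with $u\in D(y)$. At the cost of a factor $2^{M+1}$, and by duality, it suffices to bound the size of a set $W$ of the following kind. There are fixed disjoint intervals $J_1,\ldots,J_R\subseteq[h]$ such that, for all $u\in W$ and $i\in[R]$, some $x=x_{u,i}$ has $u\in U(x)$ and $r(x)\in J_i$.

Let $\Gamma_{u,i}$ be a path witnessing $u\in U(x)$, and let $\Sigma_{u,i}$ be a rising path from $x$ to $c_{r(x)}$. All vertices $z$ of $\Sigma_{u,i}$ have $r(z)=r(x)$. So only its last vertex is in $C$, and it has at most $\rho$ vertices by Lemma \ref{lem:free}. For fixed $u$, the paths $\Sigma_{u,i}$ are pairwise disjoint.

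Put $\Gamma_u=\bigcup_i\Gamma_{u,i}$ and $H_u=\Gamma_u\cup\bigcup_i\Sigma_{u,i}$. Every vertex $z$ of $\Gamma_u$ has $u\in U(z)$, so each vertex lies in at most $w$ of the graphs $\Gamma_u$. Since $H_u$ has at most $2\rho R$ vertices, it meets $\Gamma_{u'}$ for at most $2\rho Rw$ vertices $u'$. Hence there is $W'\subseteq W$ with $|W'|\geq|W|/(4\rho Rw+1)$ such that $H_u\cap\Gamma_{u'}=\emptyset$ for all distinct $u,u'\in W'$.

For $u\in W'$, take a breadth-first spanning tree of $\Gamma_u$ rooted at $u$. For each $i$, attach to it the part of $\Sigma_{u,i}$ that starts at the last vertex of $\Sigma_{u,i}$ in $\Gamma_u$. Keep only the paths from $u$ to the $R$ leaves on $C$. The resulting tree has depth less than $2\rho$, so some vertex $b_u$ has at least $n^2$ children, and necessarily $b_u\in\Gamma_u$.

We obtain $n^2$ paths from $b_u$ to $C$ that are disjoint apart from $b_u$. Call them the \emph{legs} of $u$. They have distinct indices $i\in[R]$, where the leg with index $i$ ends in $\{c_j\colon j\in J_i\}$. Each vertex $z$ of that leg either lies in $\Gamma_u$, or has $r(z)\in J_i$ and lies in no $\Gamma_{u'}$ with $u'\in W'$.

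Suppose $|W'|\geq n2^R$. Then $n$ vertices of $W'$ have the same set of leg indices. Assign distinct indices $i$ from this set to the two-element subsets $\{u,u'\}$ of these $n$ vertices. The legs of $u$ and $u'$ with index $i$, together with the path $\{c_j\colon j\in J_i\}$, contain a path from $b_u$ to $b_{u'}$. By the previous paragraph, these paths are internally disjoint and contain no other vertex $b_{u''}$. They form a subdivision of $K_n$, a contradiction.
\end{proof}

\subsection{Signatures}

Let $L=\lceil\log_2(h+2)\rceil$. The dyadic subintervals of $\{0,\ldots,2^L-1\}$ are the \emph{nodes} of a complete binary tree. For a node $\nu$ that is not a singleton, let $\midp(\nu)$ be the half-integer between its two halves. Call a node \emph{$u$-split} if both of its halves meet $T(u)$. Call it \emph{$u$-deep} if it meets $T(u)$ and has at least $M$ proper ancestors that are $u$-split.

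\begin{lemma}\label{lem:phi}
There is a coloring $\phi$ of $P$ with $O(L^M)$ colors such that $\phi(u)\neq\phi(u')$ whenever $u\neq u'$ and some node is both $u$-deep and $u'$-deep.
\end{lemma}

\begin{proof}
Let $\nu$ be $u$-deep, and choose $M$ of its $u$-split proper ancestors. Their halves not containing $\nu$ are disjoint intervals, all meeting $T(u)$. There are at most $L^M$ choices of $M$ proper ancestors of $\nu$. By Lemma \ref{lem:subdivision}, $\nu$ is $u$-deep for at most $\Delta=\kappa L^M$ vertices $u$.

An inclusion-maximal $u$-deep node is a child of a $u$-split node with exactly $M-1$ proper ancestors that are $u$-split. So there are at most $2^M$ maximal $u$-deep nodes. Suppose $\nu$ is both $u$-deep and $u'$-deep. Of the maximal $u$-deep node and the maximal $u'$-deep node containing $\nu$, the smaller one is deep for both vertices. Hence the graph that $\phi$ must color properly has an orientation with out-degrees at most $2^M\Delta$. It can be colored with $2^{M+1}\Delta+1$ colors.
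\end{proof}

Let $\Omega$ be the disjoint union of the set of colors of $\phi$ and the set $\{0,\ldots,L-1\}$ of depths. For a pair $p=(x,y)$, let $\nu_p$ be the smallest node containing $l(y)$ and $r(x)$, and let $t_p=\midp(\nu_p)$. Thus $l(y)<t_p<r(x)$. The \emph{signature} of $p$ is the partial function $\sigma_p\colon\Omega\to\{-,0,+\}$ defined as follows.
\begin{itemize}
\item If $u\in U(x)$ and $\nu_p$ is $u$-deep, then $\sigma_p(\phi(u))=+$.
\item If $u\in D(y)$ and $\nu_p$ is $u$-deep, then $\sigma_p(\phi(u))=-$.
\item If a node $\mu\supseteq\nu_p$ is $u$-split but not $u$-deep for some $u\in U(x)\cup D(y)$, then the value of $\sigma_p$ at the depth of $\mu$ is the sign of $t_p-\midp(\mu)$.
\end{itemize}
These rules are consistent by Lemma \ref{lem:phi} and because $U(x)\cap D(y)=\emptyset$. The domain of $\sigma_p$ has size at most $q=2w(M+1)$.

\begin{lemma}\label{lem:monotone}
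Let $p=(x,y)$ and $p'=(x',y')$ be pairs with $x\leq y'$. If $\sigma_p$ and $\sigma_{p'}$ have a common extension, then $t_p\leq t_{p'}$.
\end{lemma}

\begin{proof}
Suppose $t_{p'}<t_p$. Then $l(y')<t_{p'}<t_p<r(x)$. So $x\leq y'$ is free, and there is $u\in U(x)\cap D(y')$. Let $\mu$ be the smallest node containing $l(y')$ and $r(x)$. It is $u$-split. It contains the two integers next to $t_p$ and the two integers next to $t_{p'}$, so it contains $\nu_p$ and $\nu_{p'}$.

If $\mu$ is $u$-deep, then so are $\nu_p$ and $\nu_{p'}$, since they contain $r(x)$ and $l(y')$, respectively. The signatures then disagree at $\phi(u)$.

Otherwise both signatures are defined at the depth of $\mu$. The node $\nu_p$ contains $r(x)$, which is in the right half of $\mu$, so $t_p\geq\midp(\mu)$. Similarly $t_{p'}\leq\midp(\mu)$. The two signs can agree only if $t_p=t_{p'}$. Both cases give a contradiction.
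\end{proof}

\subsection{Summary}

There are at most $(3|\Omega|+1)^q$ partial functions $\Omega\to\{-,0,+\}$ with domains of size at most $q$. A uniformly random total function extends any one of them with probability at least $3^{-q}$. Hence there is a family of $O(\log|\Omega|)=O(\log\log h)$ total functions such that every signature is extended by one of them. The \emph{first color} of a pair $p$ is a member of this family that extends $\sigma_p$.

For a half-integer $t$, let $Z_t=\{z\in P\colon l(z)<t<r(z)\}$. This set is convex, and all comparabilities within it are free. By Lemma \ref{lem:free} and Theorem \ref{thm:height}, the pairs of $Z_t$ have a valid coloring with a constant number of colors. If both members of $p$ lie in $Z_{t_p}$, let the \emph{second color} of $p$ be its color there. Otherwise give $p$ an arbitrary second color.

Suppose the pairs $p_i=(x_i,y_i)$ form an alternating cycle and agree in both colors. By Lemma \ref{lem:monotone}, all the $t_{p_i}$ have a common value $t$. For every $i$ we then have
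\[
l(x_i)\leq l(y_{i+1})<t<r(x_i)\leq r(y_{i+1}).
\]
So the whole cycle lies in $Z_t$, which contradicts the choice of the second color. Therefore $\dim(P)=O(\log\log h)$, and Theorem \ref{thm:kk} is proved.

\end{document}
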